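\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Nodal sets in nonlocal sublinear problems]{Degenerate points and regularity of the nodal set in nonlocal sublinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$(-\Delta)^su=\lambda_+u_+^{q-1}-\lambda_-u_-^{q-1},\qquad \lambda_\pm>0,\quad 1\le q<2.$$
For $s=1$ the vanishing order of a solution is at most the scaling exponent $k_q=2s/(2-q)$, and the same bound has been stated for $s<1$. We show that it fails for every $s\in(0,1)$ and $q\in(1,2)$: arbitrarily large orders occur. We replace it with a classification of the zeros of stationary solutions. Above $k_q$ the order equals $m/(q-1)$ for an integer $m$, and the right-hand side of the equation has a unique tangent polynomial of degree $m$.

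For $k_q<1$ we prove that the nodal set of any weak solution close to the one-dimensional sign-changing profile is a $C^\infty$ hypersurface, which answers a question of Tortone for this profile. Smoothness outside a set of dimension $n-2$ follows for the interface of all stationary solutions when $q=1$, and for the whole nodal set of stationary solutions of finite Morse index when $q>1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Near each of its zeros, a solution of a linear elliptic equation resembles a homogeneous polynomial. This fact underlies the structure theory of nodal sets, see \cite{HHL}, and \cite{FF,STT} for the fractional Laplacian. It breaks down for
\begin{equation}\label{eq}
(-\Delta)^su=f(u):=\lambda_+u_+^{q-1}-\lambda_-u_-^{q-1},\qquad \lambda_\pm>0,\quad q\in[1,2),
\end{equation}
because the nonlinearity competes with the diffusion as soon as $u$ vanishes with order $k_q=2s/(2-q)$.

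For $s=1$, unique continuation is due to Soave and Weth \cite{SW} and to R\"uland \cite{R}. Soave and Terracini \cite{ST} proved that the vanishing order never exceeds $k_q$, and that the nodal set is a regular hypersurface outside a set of dimension $n-2$. Degenerate zeros are known for $s=1$ when one phase is switched off or has a different exponent \cite{AW,STo}.

For $s<1$, Allen and Smit Vega Garcia \cite{AG} studied minimizers with $q=1$ and bounded the dimension of their singular set when $s>1/2$. The general equation was taken up by Tortone \cite{T}, who introduced Almgren and Weiss formulas for it and stated that the vanishing order is again at most $k_q$. When $k_q<1$ solutions are only H\"older continuous, so the implicit function theorem gives no information on their zeros. Whether an improvement of flatness can take its place is left open in \cite{T}.

We address both questions: which vanishing orders occur, and how regular the nodal set is when $k_q<1$.

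\medskip
\noindent\textbf{Statements of the main results.}
Let $a=1-2s$ and $X=(x,y)\in\R^n\times[0,\infty)$. We write $B_r^+=\{|X|<r,\ y\ge0\}$, $S_r^+=\{|X|=r,\ y\ge0\}$ and $B_r'=B_r^+\cap\{y=0\}$. The spaces $L^{p,a}$ and $H^{1,a}$ carry the weight $y^a$. As in \cite{T} we use the extension of \cite{CS}, absorbing its normalizing constant. A \emph{solution} is a bounded weak solution $u\in H^{1,a}_\loc(B_1^+)$ of
\begin{equation}\label{ext}
L_au:=\dv(y^a\nabla u)=0\ \text{ for }y>0,\qquad -\partial_y^au:=-\lim_{y\to0}y^a\partial_yu=f(u)\ \text{ on }B_1'.
\end{equation}
If $q=1$, we allow $f(u)$ to take any values in $[-\lambda_-,\lambda_+]$ on $\{u=0\}$. The nodal set is $\Gamma(u)=\{u=0\}\cap B_1'$.

Let $F(t)=tf(t)/q$. A solution is \emph{stationary} if
\begin{equation}\label{stat}
T_\Phi[u]:=\int\big(|\nabla u|^2\dv(y^a\Phi)-2y^a\nabla u\cdot D\Phi\,\nabla u\big)\,dX=2\int F(u)\dv_x\Phi\,dx
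\end{equation}
for all $\Phi\in C_c^\infty(B_1;\R^{n+1})$ commuting with the reflection $y\mapsto-y$. The published version of \cite{T} also treats stationary solutions. Local minimizers are stationary, and so is every solution if $qk_q>1$ (Lemma \ref{auto}).

\begin{definition}
For $X_0\in\Gamma(u)$, the vanishing orders of the extension and of its trace are
\begin{align*}
\V(u,X_0)&=\sup\Big\{\beta:\ r^{-n-a}\int_{S_r^+(X_0)}y^au^2=O(r^{2\beta})\Big\},\\
\V_0(u,X_0)&=\sup\Big\{\beta:\ r^{-n}\int_{B_r'(X_0)}|u|^q=O(r^{q\beta})\Big\}.
\end{align*}
\end{definition}

The first is the order used in \cite{T}. Theorem 1.4 of that paper (we follow the arXiv numbering) asserts that $\V\le k_q$. However, for $s=1/2$, $q=4/3$ and $\lambda_\pm=1$, the harmonic polynomial
$$u=x_1^3-3x_1y^2-x_1y$$
solves \eqref{ext} and has $\V(u,0)=2>3/2=k_q$. This is not an accident of the exponents or of the extension.

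\begin{theorem}\label{high}
Let $s\in(0,1)$, $q\in(1,2)$ and $\lambda_+=\lambda_-$. For every $K>0$ there is $u\in L^\infty(\R^n)$ solving \eqref{eq} in the unit ball, whose extension is stationary and satisfies $K\le\V(u,0)<\V_0(u,0)<\infty$.
\end{theorem}

To describe such zeros, we attach to a polynomial $P(x)$ two $L_a$-harmonic functions:
$$P^e=\sum_{j\ge0}c_jy^{2j}\Delta^jP,\qquad P^o=\sum_{j\ge0}d_jy^{2j+2s}\Delta^jP,$$
where $c_0=1$, $d_0=-\frac1{2s}$, $c_j=-\frac{c_{j-1}}{2j(2j-2s)}$ and $d_j=-\frac{d_{j-1}}{2j(2j+2s)}$. Their Cauchy data $(v,-\partial_y^av)$ on $\{y=0\}$ are $(P,0)$ and $(0,P)$ respectively.

\begin{theorem}\label{class}
Let $s\in(0,1)$ and $q\in(1,2)$. Let $u\not\equiv0$ be a stationary solution with $0\in\Gamma(u)$. Exactly one of the following holds.
\begin{enumerate}
\item $\V=\V_0=k$ is an integer with $1\le k<k_q$, and $u=P^e+O(|X|^{k+\delta})$ for some $\delta>0$ and some $k$-homogeneous polynomial $P\ne0$.
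\item $\V=\V_0=k_q$.
\item There is a homogeneous polynomial $P\neq0$ of degree $m>(q-1)k_q$ such that, as $r\to0$,
$$\frac{u(r\,\cdot)}{r^{2s+m}}\rightharpoonup P^o\ \text{ in }H^{1,a}_\loc,\qquad \frac{u(r\,\cdot,0)}{r^{m/(q-1)}}\to f^{-1}(P)\ \text{ in }L^q_\loc(\R^n).$$
In particular $k_q<\V=2s+m<\V_0=m/(q-1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (3) cannot be restricted further in general. If $q=1+1/p$ with $p\ge3$ odd and $\lambda_\pm=1$, then $(P^p)^e+P^o$ solves \eqref{ext} for every polynomial $P$, so every nonconstant homogeneous $P$ occurs. The case is missed in the proof of \cite[Proposition 4.1]{T}. There the rescaled nonlinearity carries a factor that diverges when the order exceeds $k_q$, so the limit inherits a Dirichlet condition but not a Neumann one.

The main difficulty in (3) is the convergence of the trace, which is invisible in the blow-up $P^o$. That blow-up only shows that the rescalings of $f(u)$ converge weakly to $P$, and this is compatible with rapid oscillations. We exclude them with a second monotonicity argument, at the scale of the trace.
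\end{remark}

Now let $k_q<1$. There is a unique $k_q$-homogeneous solution $U(x_n,y)$ with $U(1,0)>0>U(-1,0)$, see Lemma \ref{oneD}. The next result requires neither minimality nor stationarity.

\begin{theorem}\label{flat}
Let $q\in[1,2)$ and $k_q<1$. There are $\eps_0,\alpha,C>0$, depending on $n,s,q,\lambda_\pm$, with the following property. If $u$ is a solution and $|u-U|\le\eps\le\eps_0$ in $B_1^+$, then $\Gamma(u)\cap\{|x'|<\frac12,\ |x_n|<\frac12\}$ is a graph $\{x_n=\varphi(x')\}$ with
$$\varphi\in C^\infty\qquad\text{and}\qquad\|\varphi\|_{C^{1,\alpha}}\le C\eps.$$
At each point $X_0$ of the graph, $r^{-k_q}u(X_0+r\,\cdot)$ converges to a rotation of $U$ as $r\to0$.
\end{theorem}

For $k_q<1$, call \emph{blow-up} at $X_0\in\Gamma(u)$ any limit of $r^{-k_q}u(X_0+r\,\cdot)$ along a sequence $r\to0$. We split $\Gamma(u)$ into four parts:
\begin{itemize}
\item the regular set $\mathcal R(u)$, where some blow-up is a rotation of $U$;
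\item the cusp set $\mathcal C(u)$, where some blow-up has trace $A|x\cdot\nu|^{k_q}$ with $A\neq0$ and $|\nu|=1$;
\item the degenerate set $\mathcal D(u)$, where $u(x,0)=o(|x-x_0|^{k_q})$;
\item the remainder $\Sigma(u)$.
\end{itemize}
For $q>1$, the \emph{Morse index} of $u$ is the largest dimension of a subspace of $C_c^\infty(B_1^+)$ whose nonzero elements satisfy $\int y^a|\nabla\phi|^2\,dX<\int f'(u)\phi^2\,dx$, with $f'(0)=+\infty$.

\begin{theorem}\label{struct}
Let $q\in[1,2)$, $k_q<1$, and let $u$ be a stationary solution. Then $\mathcal R(u)$ is a $C^\infty$ hypersurface, open in $\Gamma(u)$. The set $\mathcal D(u)$ is closed in $B_1'$, and $\dim_{\mathcal H}\Sigma(u)\le n-2$. Moreover:
\begin{enumerate}
\item If $q=1$, then $\mathcal C(u)=\emptyset$, and at every point of $\mathcal D(u)$ one of the phases $\{u(\cdot,0)>0\}$, $\{u(\cdot,0)<0\}$ has Lebesgue density zero. Hence the set where both phases have positive upper density is a $C^\infty$ hypersurface up to a set of dimension at most $n-2$. Also, $\Gamma(u)$ has locally finite $\mathcal H^{n-1}$ measure in $B_1'\setminus\mathcal D(u)$.
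\item If $q>1$ and $u$ has finite Morse index, then $\mathcal C(u)=\mathcal D(u)=\emptyset$. Hence $\Gamma(u)$ is a $C^\infty$ hypersurface outside a closed set of dimension at most $n-2$. It has locally finite $\mathcal H^{n-1}$ measure in $B_1'$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{flat} follows the compactness scheme of Savin \cite{Sa}, in the form used for thin and Alt--Phillips problems in \cite{DSS,DS}. A weighted hodograph equation like ours appears for the local Alt--Phillips problem in \cite{CT}. The analogue of Theorem \ref{flat} for stationary nonlocal minimal surfaces was recently obtained, by different methods, in \cite{WW}.

Some questions remain open. The problem in \cite{T} also covers $k_q=1$, which we do not treat, and the cusp profile, for which we only prove instability. For general stationary solutions we do not estimate the measure of $\Gamma(u)$ near $\mathcal C(u)\cup\mathcal D(u)$. We do not know whether every solution is stationary when $qk_q\le1$.
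\end{remark}

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{s2} collects linear estimates and Section \ref{s3} the monotonicity formulas. Theorems \ref{class} and \ref{high} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} classifies the one-dimensional profiles. Theorem \ref{flat} is proved in Sections \ref{s7} and \ref{s8}, and Theorem \ref{struct} in Section \ref{s9}.

\section{Preliminaries}\label{s2}
From now on $\gamma=k_q$, so that $2\gamma-2s=q\gamma$. The rescalings $u_{X_0,r}=r^{-\gamma}u(X_0+r\,\cdot)$ preserve \eqref{ext} and \eqref{stat}. We write $u_r=u_{0,r}$. Integrals with the weight $y^a$ are taken in the half-space, and integrals involving $f$ or $F$ on $\{y=0\}$.

We use the following linear facts.
\begin{itemize}
\item[(A)] \cite{CaS,Si} Let $L_av=0$ and $-\partial_y^av=g$. If $g$ is bounded, $v$ has interior $C^\beta$ estimates for $\beta<\min(1,2s)$. If $g\in C^\sigma$ with $\sigma>0$, then $y^a\partial_yv$ is continuous up to $y=0$, and $v(\cdot,y)$ has interior $C^{\sigma+2s}$ estimates, uniformly in $y$, provided $\sigma+2s\notin\mathbb N$.
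\item[(B)] \cite{STT} If $g=0$, then $v$ extends to a smooth function even in $y$. If $v$ has zero trace, the same holds for $v/y^{2s}$. In both cases all derivatives satisfy interior estimates, and the homogeneous solutions are the functions $P^e$, respectively $P^o$. If both Cauchy data vanish, then $v\equiv0$.
\item[(C)] \cite{FKS,HKM} If $\omega$ is an $A_2$ weight, solutions of $\dv(\omega\nabla v)=0$ satisfy H\"older estimates, and nonnegative supersolutions satisfy the weak Harnack inequality. The Dirichlet problem in a ball is solvable for continuous data.
\end{itemize}
By (A), a solution is smooth in $x$ away from $\Gamma(u)$.

We also need the Rellich identity. If $v_1,v_2$ are $L_a$-harmonic and smooth in $x$, and $g_i=-\partial_y^av_i$, then the bilinear form associated with $T_\Phi$ satisfies
\begin{equation}\label{rel}
T_\Phi[v_1,v_2]=-\int(g_1\,\Phi\cdot\nabla_xv_2+g_2\,\Phi\cdot\nabla_xv_1)\,dx .
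\end{equation}

\begin{lemma}\label{cpt}
A family of solutions bounded in $L^{1,a}(B_1^+)$ is bounded in $C^\beta_\loc$ for some $\beta>0$, and precompact in $C^0_\loc\cap H^{1,a}_\loc$. Its limits are solutions, and stationarity passes to the limit.
\end{lemma}
\begin{proof}
For $\rho<R<1$ we have
$$\sup_{B_\rho^+}|u|\le C(R-\rho)^{-n-1-a}\|u\|_{L^{1,a}}+C\sup_{B_R^+}|u|^{q-1}.$$
Since $q-1<1$, Young's inequality and iteration in the radius give a local bound. Now use (A), and the Caccioppoli inequality for the difference of two solutions.
\end{proof}

\begin{lemma}\label{taylor}
Let $u$ be a solution.
\begin{enumerate}
\item If $u=O(|X|^\beta)$ with $\beta\ge0$, and $\beta'\in(0,2s+(q-1)\beta]$ is not an integer, then $u=P^e+O(|X|^{\beta'})$ for a polynomial $P$ of degree less than $\beta'$.
\item If $\gamma<1$ and $u(0)=0$, then $|u|\le C|X|^\gamma$, where $C$ depends only on the data and on $\|u\|_\infty$.
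\end{enumerate}
\end{lemma}
\begin{proof}
Let $M(r)=\sup_{B_r^+}|u|$. Let $h_r$ be $L_a$-harmonic in $B_r^+$, with $\partial_y^ah_r=0$ and $h_r=u$ on $S_r^+$. Comparison with multiples of $r^{2s}-y^{2s}$ gives $|u-h_r|\le Cr^{2s}M(r)^{q-1}$.

In case (1) we get $|h_r-h_{r/2}|\le Cr^{\beta'}$. The derivative estimates in (B), summed over dyadic $r$, show that the Taylor polynomials of $h_r$ of degree less than $\beta'$ converge, and give the expansion.

In case (2) we get $M(\theta r)\le C\theta M(r)+Cr^{2s}M(r)^{q-1}$. For small fixed $\theta$, the quotient $\hat M(r)=r^{-\gamma}M(r)$ satisfies $\hat M(\theta r)\le\frac12\hat M(r)+C\hat M(r)^{q-1}$. So it is bounded.
\end{proof}

\begin{lemma}\label{auto}
If $q\gamma>1$, every solution is stationary.
\end{lemma}
\begin{proof}
We mollify as in \cite{CET}. Let $u^\eps$ be the mollification of $u$ in $x$. By \eqref{rel}, $T_\Phi[u^\eps]=-2\int f(u)^\eps\,\Phi\cdot\nabla_xu^\eps$. If $q=1$, then $s>1/2$ and $u(\cdot,0)\in C^1$, so we can pass to the limit. If $q>1$, iterating (A) gives $u(\cdot,0)\in C^\beta$ for some $\beta\in(1/q,1)$. Then $|f(u)^\eps-f(u^\eps)|\,|\nabla_xu^\eps|\le C\eps^{q\beta-1}\to0$, and \eqref{stat} follows.
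\end{proof}

Next we separate the contribution of the trace from the rest. For $r<1$ put
$$V_r(X)=c_{n,s}\int_{B_r'}\frac{y^{2s}u(\xi,0)}{|X-(\xi,0)|^{n+2s}}\,d\xi,\qquad g_r=-\partial_y^a(u-V_r).$$
Thus $V_r$ is the Poisson extension of the truncated trace, and
\begin{equation}\label{contr}
\int_{\R^n}|V_r(x,y)|^p\,dx\le\int_{B_r'}|u|^p\qquad(y>0,\ p\ge1).
\end{equation}
The function $u-V_r$ has zero trace on $B_r'$. By (B), $h_r=(u-V_r)/y^{2s}$ is smooth in $B_r^+$, and $g_r=-2s\,h_r(\cdot,0)$. For $r<R$,
\begin{equation}\label{tail}
h_r(X)=h_R(X)+c_{n,s}\int_{r<|\xi|<R}\frac{u(\xi,0)}{|X-(\xi,0)|^{n+2s}}\,d\xi .
\end{equation}

\begin{lemma}\label{dir}
Suppose that $\int_{B_r'}|u|=O(r^{n+2s+m+\delta})$, with $m\ge0$ an integer and $\delta\in(0,1)$. Then there is a polynomial $Q(X)$ of degree at most $m$ such that
$$|h_r-Q|+r|\nabla(h_r-Q)|\le Cr^{m+\delta}\quad\text{in }B_{r/2}^+,$$
and $\|(u-y^{2s}Q)(r\,\cdot)\|_{L^{1,a}(B_1^+)}\le Cr^{2s+m+\delta}$.
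\end{lemma}
\begin{proof}
Differentiate \eqref{tail} with $R$ fixed, and sum over dyadic shells. For $j\le m$, $\nabla^jh_r(0)$ converges as $r\to0$, with error $O(r^{m+\delta-j})$. Also $|\nabla^{m+1}h_r|\le Cr^{\delta-1}$ in $B^+_{r/2}$. Let $Q$ be the limit of the Taylor polynomials of degree $m$. The first estimate follows, and the second follows from it and \eqref{contr}.
\end{proof}

\section{Monotonicity formulas}\label{s3}
In this section $u$ is stationary and $q\in[1,2)$. Set
$$H(r)=\int_{S_1^+}y^au_r^2,\qquad D(r)=\int_{B_1^+}y^a|\nabla u_r|^2,\qquad G(r)=\int_{B_1'}F(u_r),$$
and $W=D-2G-\gamma H$. We write $W(X_0,r)$ when the center is $X_0$.

Green's formula gives $\int_{S_1^+}y^au_r\,X\cdot\nabla u_r=D-qG$. Radial fields in \eqref{stat} give, for a.e.\ $r$,
$$\int_{S_1^+}y^a\big(|\nabla u_r|^2-2(X\cdot\nabla u_r)^2\big)-2\int_{\partial B_1'}F(u_r)=(n-2s)D-2nG .$$
Together these yield the Weiss formula of \cite{ST,T}:
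\begin{align}
rW'&=2\int_{S_1^+}y^a(X\cdot\nabla u_r-\gamma u_r)^2,\label{W}\\
rH'&=2\int_{S_1^+}y^au_r(X\cdot\nabla u_r-\gamma u_r)=2W+2(2-q)G.\label{H}
\end{align}
So every limit of $u_r$ as $r\to0$ is a $\gamma$-homogeneous solution $u_0$, and
\begin{equation}\label{dens}
W(0^+)=-(2-q)\int_{B_1'}F(u_0).
\end{equation}

We call the origin \emph{degenerate} if $W(0^+)\ge0$. At such points a frequency formula is available, in the spirit of \cite{VW,ST}.

\begin{lemma}\label{freq}
Let $u\not\equiv0$ and let the origin be degenerate. Then $H>0$, and both $H$ and $N=W/H$ are nondecreasing. Moreover:
\begin{enumerate}
\item If $N(2r)\le K$, then $2G(r)\le D(r)\le C_KH(r)$.
\item With $k=\gamma+N(0^+)$, for every $\eps>0$ and small $r$ we have $c_\eps r^{2(k-\gamma)+\eps}\le H(r)\le Cr^{2(k-\gamma)}$. In particular $\V(u,0)=k$.
\item We have $k=2s+m$ for an integer $m\ge0$. Every sequence $r\to0$ has a subsequence along which $u_r/\sqrt{H(r)}\rightharpoonup P^o$ in $H^{1,a}_\loc$, for some $m$-homogeneous polynomial $P\neq0$.
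\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{H}, $H$ is nondecreasing. It is positive because $u$ is analytic in $\{y>0\}$. Let $\Theta=(2-q)G/H$. From \eqref{W}, \eqref{H} and the Cauchy--Schwarz inequality,
$$r(\log H)'=2(N+\Theta),\qquad rN'\ge2(N+\Theta)^2-2N(N+\Theta)\ge2\Theta^2 .$$
Hence $N$ is nondecreasing and $\int_0^r\Theta^2\,d\rho/\rho\le N(r)/2$. The Cauchy--Schwarz inequality now gives (2).

If $N(2r)\le K$, then $H(2r)\le C_KH(r)$, and $\Theta(\rho)\le C_K$ for some $\rho\in[r,2r]$. So $D(r)\le CD(\rho)\le C_KH(r)$. Finally $2G\le D$ since $W\ge0$. This proves (1).

For each $\rho>0$ we have $H(\rho r)/H(r)\to\rho^{2(k-\gamma)}$ as $r\to0$. By (1), $v_r=u_r/\sqrt{H(r)}$ is bounded in $H^{1,a}_\loc$. Any weak limit $v$ is $L_a$-harmonic in $\{y>0\}$ and satisfies $\int_{S_\rho^+}y^av^2=\rho^{n+a+2k}$. Moreover
$$\int_{B_\rho'}F(v_r)\le C_\rho\,\Theta(\rho r)\,H(r)^{1-q/2}.$$
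Here $H$ is bounded, and the average of $\Theta(\rho r)$ over $\rho\in[R,2R]$ tends to zero. So $v$ has zero trace. Since it grows polynomially, (B) shows that it is a finite sum of homogeneous functions $P_j^o$. Those of different degrees are orthogonal on hemispheres, so only the degree $k$ is present.
\end{proof}

The second tool is a Pohozaev inequality which, up to a quadratic error, involves only the trace.

\begin{lemma}\label{poh}
Let $\eta\in C_c^\infty(B_R)$ be radial, nonnegative and nonincreasing, and let $\zeta=-X\cdot\nabla\eta$. Put
$$e=qF(u)-g_Ru,\qquad p=(2-q)F(u)-g_Ru,\qquad \mathcal E=\max_{j\le3}R^j\|\nabla^j\eta\|_\infty\;R^{-2s}\int_{B_R'}u^2 .$$
Then $\int e\eta\,dx\ge-C\mathcal E$ and
$$\int p\,\zeta\,dx\le\int\big(np+2se-2u\,x\cdot\nabla g_R\big)\eta\,dx+C\mathcal E .$$
\end{lemma}
\begin{proof}
Let $\Pi$ be $L_a$-harmonic with zero trace, and let $g=-\partial_y^a\Pi$. Apply \eqref{rel} to $\Pi$ and to mollifications of $u$. This gives $T_\Phi[\Pi]=0$ and $T_\Phi[u,\Pi]=\int u\dv_x(g\Phi)$. Therefore
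\begin{equation}\label{sub}
T_\Phi[u-\Pi]=2\int F(u)\dv_x\Phi-2\int u\dv_x(g\Phi).
\end{equation}
Take $\Pi=u-V_R$ and $\Phi=\eta X$. Dropping the nonnegative term $2\int y^a\zeta|X|^{-2}(X\cdot\nabla V_R)^2$ from the left-hand side, we get
$$\int y^a|\nabla V_R|^2\big((n-2s)\eta-\zeta\big)\le2\int(F(u)-g_Ru)(n\eta-\zeta)-2\int\eta\,u\,x\cdot\nabla g_R .$$
For $\phi=\eta$ or $\phi=\zeta$, testing the equation of $V_R$ with $V_R\phi$ gives
$$\int y^a|\nabla V_R|^2\phi=\int e\phi\,dx+\frac12\int V_R^2L_a\phi\,dX=\int e\phi\,dx+O(\mathcal E),$$
by \eqref{contr}. Both claims follow, because $2(F(u)-g_Ru)-e=p$.
\end{proof}

\section{Blow-up analysis for $\V(u,X_0)>k_q$}\label{s4}
Here $q\in(1,2)$, and $u\not\equiv0$ is stationary.

\begin{proposition}\label{rellich}
If $\V(u,0)>\gamma$, then case (3) of Theorem \ref{class} holds.
\end{proposition}
\begin{proof}
\emph{Step 1: the extension.} By Lemma \ref{cpt}, $u_r\to0$, so the origin is degenerate. Lemma \ref{freq} gives $k=2s+m>\gamma$ and
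\begin{equation}\label{small}
\int_{B_r'}|u|^q\le Cr^{n+q\gamma+2(k-\gamma)} .
\end{equation}
Since $\gamma+2(k-\gamma)/q>k$, Lemma \ref{dir} applies for some $\delta>0$. Compare its expansion with Lemma \ref{freq}(3), using $r^{k+\delta}\ll r^\gamma\sqrt{H(r)}\le Cr^k$. We find that $Q$ is nonzero and homogeneous of degree $m$, and that $y^{2s}Q=P^o$ for some $P$. Hence $r^{-k}u(r\,\cdot)\rightharpoonup P^o$, and
\begin{equation}\label{gP}
|g_r-P|+r|\nabla(g_r-P)|\le Cr^{m+\delta}\quad\text{in }B'_{r/2}.
\end{equation}
The $u_r$ are locally bounded in $C^\beta$ and are $O(r^{k-\gamma})$ in $L^{2,a}_\loc$. By interpolation, after reducing $\delta$,
\begin{equation}\label{sup}
\sup_{B_r'}|u|^{2-q}\le Cr^{2s+\delta}.
\end{equation}

\emph{Step 2: a differential inequality.} Let $\mu=m/(q-1)$, so that $\mu>\gamma$. Fix a radial nonincreasing $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let $\eta_r=\eta(\cdot/r)$. Put
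$$e=qF(u)-Pu,\qquad p=(2-q)F(u)-Pu,\qquad I(r)=\int e\eta_r\,dx,\qquad J(r)=\int p\eta_r\,dx .$$
By Young's inequality,
\begin{equation}\label{young}
c|u|^q-C|x|^{q\mu}\le p\le C(|u|^q+|x|^{q\mu}),\qquad r^m|u|\le|u|^q+r^{q\mu}.
\end{equation}
Let $Y(r)=C_0+r^{-n-q\mu}J(r)$. For $C_0$ large we have $Y\ge1$ and $\int|u|^q\eta_r\le Cr^{n+q\mu}Y(r)$.

Apply Lemma \ref{poh} to $\eta_r$ with $R=4r$. Using \eqref{gP}, \eqref{sup}, \eqref{young} and $x\cdot\nabla P=mP$, we obtain
\begin{equation}\label{J}
\begin{aligned}
I(r)&\ge-Cr^{n+q\mu+\delta}Y(8r),\\
rJ'(r)&\le nJ(r)+\int(2se-2mPu)\eta_r+Cr^{n+q\mu+\delta}Y(8r).
\end{aligned}
\end{equation}
The integrand can be rewritten in two ways:
\begin{equation}\label{alg}
2se-2mPu=q\mu\,p-(2-q)(\mu-\gamma)\,e=q\gamma\,p+(q\gamma-2s-2m)Pu .
\end{equation}
The first gives
\begin{equation}\label{Y}
rY'(r)\le-(2-q)(\mu-\gamma)\,r^{-n-q\mu}I(r)+Cr^\delta Y(8r)\le Cr^\delta Y(8r).
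\end{equation}

Let $Y^*(r)=\max_{[r,1/2]}Y$. By \eqref{Y}, there is $r_1>0$ such that $Y(\rho)\le Y(r)+\frac12Y^*(r)$ whenever $r\le\rho\le r_1$. Hence $Y^*(r)\le\max\{Y^*(r_1),2Y(r)\}\le CY(r)$. In particular $Y(8r)\le CY(r)$ and $(\log Y)'\le Cr^{\delta-1}$. So $Y(0^+)\in[1,\infty]$ exists.

\emph{Step 3: $Y$ is bounded.} Suppose that $Y(0^+)=\infty$. Then $J>0$ for small $r$, and by H\"older's inequality
$$\Big|\int Pu\,\eta_r\Big|\le Cr^{n+q\mu}Y^{1/q}=o(J).$$
The second form in \eqref{alg} gives $rJ'\le(n+q\gamma+o(1))J$. Thus $J\ge c_\eps r^{n+q\gamma+\eps}$ for every $\eps>0$. This contradicts \eqref{small} and \eqref{young}, since $k>\gamma$ and $\mu>\gamma$.

\emph{Step 4: strong convergence.} By \eqref{J} and \eqref{Y}, for a suitable $C$ the function $r^{-n-q\mu}I(r)+Cr^\delta$ is nonnegative and integrable with respect to $dr/r$. It is Lipschitz in $\log r$ because $Y$ is bounded. So it tends to zero.

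Let $w_r=r^{-\mu}u(r\,\cdot,0)$ and $w_0=f^{-1}(P)$. By Step 3, $f(w_r)$ is bounded in $L^{q/(q-1)}_\loc$. It is the conormal derivative of $r^{-k}u(r\,\cdot)$, so it converges weakly to $P$ by Step 1. Therefore
$$\int(f(w_r)-f(w_0))(w_r-w_0)\eta=r^{-n-q\mu}I(r)-\int(f(w_r)-P)w_0\eta\to0 .$$
Now $(f(t)-f(t'))(t-t')\ge c|t-t'|^2(|t|+|t'|)^{q-2}$. H\"older's inequality gives $w_r\to w_0$ in $L^q(B_{1/2}')$, and scaling gives convergence on every ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Iterate Lemma \ref{taylor}(1), starting from $\beta=0$. The iterates of $\beta\mapsto2s+(q-1)\beta$ increase to $\gamma$. If a nonzero polynomial appears, its lowest homogeneous part gives case (1). Otherwise $u=O(|X|^\beta)$ for all $\beta<\gamma$, so $\V,\V_0\ge\gamma$.

By Proposition \ref{rellich}, it remains to show that $\V_0>\gamma$ implies $\V>\gamma$. Apply Lemma \ref{dir} with $m=\lfloor\gamma-2s\rfloor$ and $2s+m+\delta$ slightly larger than $\gamma$. Since $\V\ge\gamma$, the polynomial $Q$ is zero or homogeneous of degree $\gamma-2s$. So $u_r\to y^{2s}Q$ in $L^{1,a}$ at a power rate. The limit is a solution with zero trace, and $f(0)=0$. Hence $Q=0$ by (B). Interpolating with the H\"older bound of Lemma \ref{cpt} gives $\V>\gamma$.
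\end{proof}

\section{Solutions with large vanishing order}\label{s5}
It suffices to prove Theorem \ref{high} for $n=1$, since we can then add dummy variables. In this dimension the values of $W(0^+)$ have a gap.

\begin{lemma}\label{gap}
Let $n=1$ and $q\in(1,2)$. There is $\eps_*>0$ such that, for stationary solutions, $W(0^+)\ge-\eps_*$ implies $W(0^+)\ge0$.
\end{lemma}
\begin{proof}
Assume $-\infty<W(0^+)<0$. Since $H\ge0$, \eqref{H} shows that $G$ is bounded along some sequence $r_j\to0$. Along it, $D\le\gamma H+C$. If $H(r_j)\to\infty$, then $u_{r_j}/\sqrt{H(r_j)}$ has a nonzero weak limit in $H^{1,a}(B_1^+)$ with both Cauchy data zero, contradicting (B). So a subsequence of $u_{r_j}$ converges to a homogeneous solution $\rho^\gamma\varphi(\theta)$. By \eqref{dens}, $A=(\varphi(0),\varphi(\pi))\ne0$.

The function $\varphi$ lies in the two-dimensional space of solutions of $-(\sin^a\theta\,\varphi')'=\gamma(\gamma+a)\sin^a\theta\,\varphi$. On this space consider the symmetric form
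$$\mathcal B(\varphi_1,\varphi_2)=\int_0^\pi\sin^a\theta\,\big(\varphi_1'\varphi_2'-\gamma(\gamma+a)\varphi_1\varphi_2\big)\,d\theta .$$
Integration by parts shows that it vanishes whenever $\varphi_2(0)=\varphi_2(\pi)=0$. Hence $\mathcal B(\varphi,\varphi)\le C|A|^2$. By the boundary condition, $\mathcal B(\varphi,\varphi)=qF(\varphi(0))+qF(\varphi(\pi))\ge c|A|^q$. Thus $|A|\ge c$, and \eqref{dens} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
The trace operators of $H^{1,a}(B_1^+)$ are compact. So for every $\sigma>0$ there is a closed subspace $\mathcal X$, of finite codimension $\ell$, on which
$$\int_{S_1^+}y^av^2+\Big(\int_{B_1'}F(v)\Big)^{2/q}\le\sigma\int_{B_1^+}y^a|\nabla v|^2 .$$
If $u_r\in\mathcal X$, then $W\ge(1-\gamma\sigma)D-2(\sigma D)^{q/2}$ at the radius $r$. Fix $\sigma$ so small that this implies $W(r)\ge-\eps_*$, and that $\sigma C_K<1$, with $C_K$ as in Lemma \ref{freq}.

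Choose linearly independent $\phi_0,\dots,\phi_{2\ell}\in C_c^\infty(\R\setminus[-2,2])$. Let $\mathcal S$ be the set of stationary extensions of bounded solutions of \eqref{eq} in $(-2,2)$ with exterior datum $\sum t_i\phi_i$, $|t|=1$. By sublinearity these are uniformly bounded. By Lemma \ref{cpt}, $\mathcal S$ is compact. No element of $\mathcal S$ vanishes identically in $B_1^+$.

We claim that for all $r,r'\in(0,\frac12)$ there is $u\in\mathcal S$ with $u_r,u_{r'}\in\mathcal X$. These conditions can be written as $\Lambda u=0$, with $\Lambda$ linear, continuous and $\R^{2\ell}$-valued. Let $f_j\to f$ uniformly, with $f_j$ smooth and odd. For $g\in C([-2,2])$ and $t\in\R^{2\ell+1}$, let $u[g,t]$ solve $(-\Delta)^su=g$ in $(-2,2)$ with exterior datum $\sum t_i\phi_i$. The map
$$(g,t)\mapsto\big(g-f_j(u[g,t]),\ (\Lambda u[g,t],0)\big)$$
is an odd compact perturbation of the identity, with values in a proper closed subspace. By the Borsuk--Ulam theorem \cite{De}, it has a zero on the boundary of $\{\|g\|_\infty<R,\ |t|<1\}$. At a zero, $\|g\|_\infty\le C(1+\|g\|_\infty)^{q-1}$. So for large $R$, independent of $j$, we must have $|t|=1$. The resulting solutions are smooth in $(-2,2)$, hence stationary for $f_j$ by \eqref{rel}. Letting $j\to\infty$ as in Lemma \ref{cpt} proves the claim.

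Now fix $r'$ and let $r\to0$. By monotonicity we obtain $u\in\mathcal S$ with $W(0^+)\ge-\eps_*$ and $u_{r'}\in\mathcal X$. The origin is degenerate by Lemma \ref{gap}. Since $H(r')\le\sigma D(r')$, Lemma \ref{freq}(1) forces $N(2r')>K$. So $W\ge KH$ on $[2r',1)$.

Finally let $r'\to0$. We obtain $u\in\mathcal S$ with $W\ge KH$ on $(0,1)$, hence with $\V(u,0)\ge\gamma+K$. Theorem \ref{class} gives $\V<\V_0<\infty$.
\end{proof}

\section{One-dimensional $k_q$-homogeneous solutions}\label{s6}
From now on $\gamma<1$, so $s<1/2$ and $a>0$. We use coordinates $(z,y)$ in the half-plane and put $\rho=|(z,y)|$.

\begin{lemma}\label{oneD}
There is exactly one $\gamma$-homogeneous solution $U(z,y)$ with $U(1,0)>0>U(-1,0)$. It satisfies
\begin{equation}\label{U}
c\rho^{\gamma-1}\le U_z\le C\rho^{\gamma-1},\qquad \rho|U_{zz}|+\rho^{1-a}y^a|U_{zy}|\le C\rho^{\gamma-1}.
\end{equation}
The only other $\gamma$-homogeneous solutions with nonzero trace are $U(-z,y)$ and, if $q>1$, two solutions $U^\pm$ with traces $\pm A_\pm|z|^\gamma$, where $A_\pm>0$.
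\end{lemma}
\begin{proof}
Let $\sigma=\gamma-2s=(q-1)\gamma$. A homogeneous solution $v$ has conormal derivative $g=b_+z_+^\sigma+b_-z_-^\sigma$. By (B), $g$ determines $v$, because $\gamma$ is not an integer. Thus, with $Z=(z,y)$ and $c_s>0$,
$$v=c_s\int_\R\big(|Z-(t,0)|^{2s-1}-|t|^{2s-1}\big)g(t)\,dt,\qquad v_z=c_s\int_\R|Z-(t,0)|^{2s-1}\,dg(t).$$
It follows that $v(\pm1,0)=Ab_\pm-Bb_\mp$, where
$$\gamma A=c_s\int|1-t|^{2s-1}\,d(t_+^\sigma),\qquad \gamma B=c_s\int|1+t|^{2s-1}\,d(t_+^\sigma).$$

If $q=1$, then $A=B>0$ and the trace is odd. If it is nonzero, $(b_+,b_-)$ must be $(\lambda_+,-\lambda_-)$ or $(-\lambda_-,\lambda_+)$. Both choices give solutions.

Let $q>1$ and $p=1/(q-1)$. Then $A>B>0$, and we must solve $f^{-1}(b_\pm)=Ab_\pm-Bb_\mp$. If one of $b_\pm$ vanishes, so does the other. If $b_+>0$ and $b_-=-tb_+$ with $t>0$, the system reduces to
$$t^{p-1}\frac{A+Bt}{A+B/t}=\Big(\frac{\lambda_-}{\lambda_+}\Big)^p .$$
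The left side increases from $0$ to $\infty$. So there is exactly one root $t$, and it determines $b_+$.

If $b_+=e^{2\tau}b_-$ with $b_-\neq0$, the system implies $\tanh(p\tau)=\frac{A+B}{A-B}\tanh\tau$. Evaluating the Beta integrals gives $A/B=\sin(\pi(\gamma-s))/\sin(\pi s)$. Hence, by convexity of the tangent,
$$\frac{A+B}{A-B}=\frac{\tan(\pi\gamma/2)}{\tan(\pi\sigma/2)}>\frac\gamma\sigma=p .$$
Since $|\tanh(p\tau)|\le p|\tanh\tau|$, we get $\tau=0$. This gives $U^\pm$.

For $U$ the datum $g$ is nondecreasing, so $U_z>0$. The bounds \eqref{U} follow from homogeneity and (A).
\end{proof}

\begin{lemma}\label{hardy}
For $q>1$, the functions $U^\pm(x_n,y)$ have infinite Morse index.
\end{lemma}
\begin{proof}
We have $f'(U^\pm)=\Lambda|z|^{-2s}$ on $\{y=0\}$ for a constant $\Lambda$. The derivative $U^\pm_z$ is the Poisson extension of a multiple of $\operatorname{sgn}(z)|z|^{\gamma-1}$, and it solves the linearized equation. Let $\mathsf G(t)=\Gamma(t+s)/\Gamma(t)$, with Euler's Gamma function. The Fourier transform of homogeneous functions gives
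$$\Lambda=4^s\,\mathsf G\big(1-\tfrac\gamma2\big)\,\mathsf G\big(\tfrac{1+\gamma-2s}2\big).$$
In the same normalization, the best constant in Hardy's inequality for $(-\Delta)^s$ on $\R$ is $4^s\mathsf G(\frac{1-2s}4)^2$, see \cite{He}. Since $\mathsf G$ is increasing, $\Lambda$ is strictly larger.

So the second variation is negative on some test function of $(z,y)$. Multiplying by a wide cutoff in $x'$ gives such a function in $n+1$ variables. Its translates in $x'$, suitably shrunk, give arbitrarily many with disjoint supports in $B_1^+$. If $n=1$, we instead take the support away from the origin, which has zero capacity, and use dilations.
\end{proof}

\section{Improvement of flatness}\label{s7}
For each $y$, $U(\cdot,y)$ is an increasing homeomorphism of $\R$. So we can write any solution as
$$u(X)=U(z(X),y),\qquad z=x_n+w,$$
with $z$ continuous. Then $\Gamma(u)=\{z=y=0\}$. By \eqref{U}, $|u-U|\le\eps\le1$ in $B_1^+$ implies $|w|\le C\eps$.

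For any function $z$ that is smooth in $\{y>0\}$,
\begin{equation}\label{zeq}
y^{-a}L_a\big(U(z,y)\big)=U_z\Big(\Delta z+\frac ayz_y\Big)+U_{zz}(|\nabla z|^2-1)+2U_{zy}z_y .
\end{equation}
The linearization at $z=x_n$ is $U_z\mathcal L$, where
$$\mathcal Lh=\omega^{-1}\dv(\omega\nabla h),\qquad\omega=y^aU_z(x_n,y)^2 .$$
The weight $\omega$ is homogeneous of degree $d-2$, where $d=1+q\gamma\in(1,3)$. By \eqref{U}, its even extension is an $A_2$ weight. Let $\rho=|(x_n,y)|$, and call $\{\rho=0\}$ the \emph{axis}. For functions of $(x',\rho)$,
$$\mathcal L=\Delta_{x'}+\partial_{\rho\rho}+\frac{d-1}\rho\,\partial_\rho .$$
Below, boundaries of sets are taken relative to the closed half-space.

\begin{lemma}\label{comp}
Let $\Omega\Subset B_1^+$ be relatively open. Let $\phi$ be a smooth function of $(x',\rho)\in\R^{n-1}\times\R$ with $\rho\,\mathcal L\phi\ge c_0>0$ near $\overline\Omega$. If $|w|\le\eps$ and $\eps$ is small, depending on $\phi$ and $\Omega$, then
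$$\min_{\overline\Omega}(w/\eps-\phi)\ge\min_{\partial\Omega}(w/\eps-\phi)-C\eps .$$
The same holds with $-w$ in place of $w$.
\end{lemma}
\begin{proof}
Regard $\phi$ as a Lipschitz function of $(x',x_n,y)$. For bounded $t$, define $z^t(X)$ implicitly by $z^t=x_n+\eps\phi(x',z^t,y)+\eps t$. Then $z^t$ increases with $t$, and $z^t=x_n+\eps(\phi(X)+t)+O(\eps^2)$.

We have $|\nabla\phi|\le C$, $|D^2\phi|\le C/\rho$ and $|\phi_y|\le Cy/\rho$. Also $\nabla z^t=e_n+\eps\nabla\phi/(1-\eps\phi_n)$. By \eqref{zeq} and \eqref{U}, the function $v^t=U(z^t,y)$ satisfies
$$y^{-a}L_av^t=\eps U_z\big(\mathcal L\phi+O(\eps/\rho)\big)>0\quad\text{for }y>0,$$
with the right side evaluated at $(x',z^t,y)$. Moreover $-\partial_y^av^t=f(v^t)$ wherever $z^t\ne0$. Since $v^t\in H^{1,a}$ and the set $\{z^t=y=0\}$ has zero capacity, $v^t$ is a weak subsolution of \eqref{ext} in $\Omega$.

Take the largest $t$ such that $v^t\le u$ on $\overline\Omega$. As $f$ is nondecreasing, $u-v^t$ is a nonnegative supersolution of the homogeneous Neumann problem, and it is not $L_a$-harmonic in any open set. By (C) it is positive in $\Omega$. So contact occurs on $\partial\Omega$, which gives the estimate. For $-w$, use the supersolutions built from $-\phi$.
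\end{proof}

\begin{lemma}\label{harn}
There are $\delta,c>0$ such that, if $|w|\le\eps$ in $B_1^+$ and $\eps$ is small, then $\osc_{B_\delta^+}w\le(2-c)\eps$.
\end{lemma}
\begin{proof}
Fix $\delta\le1/4$ so small that $\phi=\rho+2\delta-16\delta|x'|^2$ satisfies $\rho\,\mathcal L\phi\ge(d-1)/2$ for $\rho\le2\delta$. Suppose that $w\ge0$ at the point $(0,1/2)$; the other case is symmetric.

The function $u-U(x_n-\eps,y)$ is a nonnegative supersolution of the Neumann problem. By the interior Harnack inequality it is at least $c\eps$ near $(0,1/2)$. By (C) it is at least $c\eps$ in $B^+_{3/4}$. Hence $w/\eps+1\ge c_1$ in $B_{3/4}^+\cap\{\rho\ge\delta\}$, with $c_1=c_1(\delta)>0$.

Let $\Omega=\{|x'|<1/2,\ \rho<\delta\}$. On $\partial\Omega$ we have $w/\eps+1\ge c_1\phi$, because $\phi<0$ where $|x'|=1/2$ and $\phi\le1$ where $\rho=\delta$. In $B_\delta^+$ we have $\phi\ge\delta$. Lemma \ref{comp} gives $w/\eps+1\ge c_1\delta-C\eps$ in $B_\delta^+$.
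\end{proof}

We call $h$ a weak solution of $\mathcal Lh=0$ if $\int\omega\nabla h\cdot\nabla\xi=0$ for all test functions $\xi$, including those that do not vanish on $\{y=0\}$.

\begin{lemma}\label{lin}
There is $\alpha_0>0$ such that every weak solution of $\mathcal Lh=0$ in $B_{1/2}^+$ with $|h|\le1$ is smooth in $x'$, with interior estimates, and satisfies
$$|h(X)-h(x',0,0)|\le C\rho^{1+\alpha_0}$$
locally in $B_{1/2}^+$.
\end{lemma}
\begin{proof}
The weight does not depend on $x'$. So difference quotients and (C) bound all derivatives in $x'$. For fixed $x'$, $h$ then solves a planar equation $\dv(\omega\nabla h)=\omega b$, with $b=-\Delta_{x'}h$ bounded.

Let $0=\ell_0<\ell_1\le\dots$ be the Neumann eigenvalues of $-\omega^{-1}(\omega\xi')'$ on the unit half-circle. By separation of variables, planar weak solutions with $b=0$ satisfy $|h-h(0)|\le C\rho^{\beta}$, where $\beta>0$ and $\beta(\beta+d-2)=\ell_1$. Since $\mathcal L\rho^2=2d$, a bounded $b$ changes the solution by $O(r^2)$ in a ball of radius $r$. Dyadic iteration gives the claim for $1+\alpha_0<\min(\beta,2)$. It therefore suffices to show that $\ell_1>d-1$.

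The function $\chi=U/U_z$ is $1$-homogeneous and satisfies $\mathcal L\chi=0$ for $y>0$. On $\{y=0\}$,
$$-\omega\,\partial_y\chi=\big(f(U)-Uf'(U)\big)U_z=(2-q)f(U)U_z,$$
which has the sign of $\chi$. On the half-circle, $-(\omega\chi')'=(d-1)\omega\chi$. Since $U_z>0$, $\chi$ has a single zero $\theta_0$, and $\chi>0$ on $[0,\theta_0)$.

Let $\xi>0$ be the first eigenfunction on $(0,\theta_0)$, with the Neumann condition at $0$ and the Dirichlet condition at $\theta_0$. Let $\ell$ be its eigenvalue. Green's formula gives
$$(\ell-d+1)\int_0^{\theta_0}\omega\chi\xi\,d\theta=-(\omega\chi')(0)\,\xi(0)>0 .$$
The same argument applies on $(\theta_0,\pi)$. So the Rayleigh quotient has infimum larger than $d-1$ under the single constraint $\xi(\theta_0)=0$. By the min-max principle, $\ell_1>d-1$.
\end{proof}

\begin{proposition}\label{iof}
Fix $\alpha\in(0,\alpha_0)$. There are $\theta,\bar\eps>0$ with the following property. If $u(0)=0$ and $|z-x_n|\le\eps\le\bar\eps$ in $B_1^+$, then for some unit vector $\nu\in\R^n$ with $|\nu-e_n|\le C\eps$,
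$$|z-x\cdot\nu|\le\theta^{1+\alpha}\eps\quad\text{in }B_\theta^+ .$$
\end{proposition}
\begin{proof}
Consider a sequence of such solutions $u_j$ with $\eps_j\to0$, and let $h_j=w_j/\eps_j$.

\emph{Compactness.} Off the axis, $(u_j-U)/\eps_j$ is locally bounded and has locally bounded conormal derivative. By (A), a subsequence converges there to a solution $v$ of $L_av=0$, $-\partial_y^av=f'(U)v$. The function $U_z$ solves the same problem. So $h_j\to h=v/U_z$ locally uniformly off the axis, and $h$ is a weak solution of $\mathcal Lh=0$ there.

Let $X_0$ lie on the axis, and let $t$ be the midpoint of the range of $w_j$ in $B_r^+(X_0)$. Lemma \ref{harn}, applied to $(u_j)_{X_0-te_n,\,r/2}$, gives
$$\osc_{B^+_{\delta r/4}(X_0)}h_j\le(1-c/2)\osc_{B_r^+(X_0)}h_j$$
as long as $\eps_j/r$ is small. Iterating, we see that $h$ extends continuously to the axis and that $h_j\to h$ locally uniformly in $B_1^+$. In particular $|h|\le1$ and $h(0)=0$.

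\emph{The condition on the axis.} No function $p(x')+b\rho$, with $p$ smooth and $b>0$, can touch $h$ from below at a point $X_0$ of the axis. Otherwise, with $\phi=p-|x'-x_0'|^2+b\rho/2$, the difference $h-\phi$ would have a strict local minimum at $X_0$. Since $d>1$, we have $\rho\,\mathcal L\phi\ge c_0$ near $X_0$. This contradicts Lemma \ref{comp} for large $j$. The same holds for $-h$.

\emph{Identification of the limit.} Let $\bar h$ be the weak solution in $B_{1/2}^+$ equal to $h$ on $S_{1/2}^+$, and let $b>0$. Off the axis, $h-\bar h-b\rho$ is a strict supersolution, so it has no interior minimum there. At a minimum on the axis, Lemma \ref{lin} would show that $\bar h(x',0,0)+b\rho/2$ plus a constant touches $h$ from below. So the minimum is attained on $S_{1/2}^+$. Letting $b\to0$ gives $h\ge\bar h$, and symmetrically $h\le\bar h$.

By Lemma \ref{lin}, $|h-\xi\cdot x'|\le C|X|^{1+\alpha_0}$ for some $\xi$ with $|\xi|\le C$. Fix $\theta$ with $C\theta^{1+\alpha_0}\le\frac12\theta^{1+\alpha}$. For large $j$ the conclusion holds with $\nu$ parallel to $(\eps_j\xi,1)$. The proposition follows by contradiction.
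\end{proof}

Under the assumptions of Theorem \ref{flat}, we iterate Proposition \ref{iof} at each $X_0\in\Gamma(u)\cap B_{3/4}'$. We find unit vectors $\nu(X_0)$ such that
\begin{equation}\label{c1a}
|z(X)-(x-x_0)\cdot\nu(X_0)|\le C\eps|X-X_0|^{1+\alpha},\qquad|\nu(X_0)-e_n|\le C\eps .
\end{equation}
Comparing two centers shows that $\nu$ is $C^\alpha$ with seminorm at most $C\eps$. Also, $u(\cdot,0)$ changes sign on each line parallel to $e_n$ with $|x'|<1/2$. Hence $\Gamma(u)$ is a graph with $\|\varphi\|_{C^{1,\alpha}}\le C\eps$, and the rescalings converge as stated. It remains to prove that $\varphi$ is smooth.

\section{Higher regularity}\label{s8}
\begin{lemma}\label{grad}
If $X\to X_0\in\Gamma(u)\cap B'_{3/4}$ with $y>0$, then $\nabla z(X)\to(\nu(X_0),0)$.
\end{lemma}
\begin{proof}
Let $X_j\to X_0$. Rescale $u$ at a nearest point of $\Gamma(u)$, by the factor $\operatorname{dist}(X_j,\Gamma(u))$. This leaves $\nabla z$ unchanged. By \eqref{c1a}, the rescaled solutions, which we still call $u$, converge to $U(x\cdot\nu(X_0),y)$. Up to a subsequence, the rescaled points converge to a point $X_*$ at distance $1$ from the nodal set of the limit.

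By (A), all $x$-derivatives converge uniformly near $X_*$. So $\nabla_xz=\nabla_xu/U_z(z,y)\to\nu(X_0)$. If $y_*>0$, the convergence is smooth and $z_y\to0$.

If $y_*=0$, consider $\Psi=y^aU_zz_y=y^a(u_y-U_y(z,y))$. It vanishes on $\{y=0\}$ by the boundary condition, and
$$\partial_y\Psi=-y^a\big(\Delta_xu-U_{zz}(z,y)\big)-\frac{U_{zy}}{U_z}\Psi .$$
The bracket tends to zero uniformly, and $|U_{zy}|\le Cy^{-a}$ is integrable. Gronwall's lemma gives $\Psi=o(1)\,y^{1+a}$, so $z_y\to0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{flat}]
Let $n\ge2$. Fix a point of the graph and an integer $k_0$, and let $\delta=\delta(k_0)$ be small. After translating, rotating and rescaling, Lemma \ref{grad} lets us use $Y=(x',z(X),y)$ as bi-Lipschitz coordinates. We get $x_n=Y_n+\psi(Y)$ with $|\nabla\psi|\le\delta$ in a large half-ball. The nodal set is the graph of $\psi(\cdot,0,0)$.

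By \eqref{zeq}, in $\{y>0\}$ the function $z$ is a critical point of $\int\omega(z,y)(|\nabla z|^2+1)\,dX$. In the new variables this functional is $\int\omega(Y)\big(2+|\nabla\psi|^2/(1+\psi_n)\big)\,dY$. Therefore
\begin{equation}\label{hod}
\dv\big(\omega\,(\nabla\psi+\mathbf b(\nabla\psi))\big)=0,
\end{equation}
where $\mathbf b$ is smooth, $\mathbf b(0)=0$ and $D\mathbf b(0)=0$. The gradient is bounded, and $\int_{-R}^R\omega(t,y)\,dt\to0$ as $y\to0$ because $a>0$ and $d>1$. A cutoff in $y$ then shows that \eqref{hod} holds weakly up to $\{y=0\}$.

Let $\|\cdot\|_r$ be the $L^2(\omega)$ norm on $(-r,r)^n\times(0,r)$, for $r\in[\frac12,1]$. Let $\Delta_h$ be the difference of step $h$ in the tangential direction $e_1$. Put $v=\nabla\psi$ and
$$M_k(r,t)=\sup_{|h|\le t}\|\Delta_h^kv\|_r .$$
We claim that $M_k(r,t)\le C_rt^k$ for $k\le k_0$, $r<1$ and small $t$. This is clear for $k=0$. Assume it for $k-1$, and consider the Steklov mean
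$$\tilde v=\int_{[0,1]^k}\sum_{j=1}^k(-1)^{j+1}\binom kj\,v\Big(\cdot+\frac{jt}k(\xi_1+\dots+\xi_k)e_1\Big)\,d\xi .$$
It satisfies $|\tilde v|\le2^k\delta$ and $\|v-\tilde v\|_r+t^k\|\partial_1^k\tilde v\|_r\le CM_k(r,t)$.

The weight is constant on segments parallel to $e_1$. The chain rule and the Gagliardo--Nirenberg inequality on these segments give $\|\partial_1^k\mathbf b(\tilde v)\|_r\le C\delta(\|\partial_1^k\tilde v\|_r+1)$. Also $|\mathbf b(v)-\mathbf b(\tilde v)|\le C\delta|v-\tilde v|$. So for $|h|\le t$,
$$\|\Delta_h^k\mathbf b(v)\|_r\le C\delta M_k(r+kt,t)+Ct^k .$$

Now apply $\Delta_h^k$ to \eqref{hod} and use the Caccioppoli inequality, together with $\|\Delta_h^k\psi\|_r\le tM_{k-1}(r+t,t)$. For $r+4kt\le R\le R_0<1$ we obtain
$$M_k(r,t)\le C\delta M_k(R,t)+\frac{C_{R_0}t^k}{R-r},$$
where the first constant does not depend on $R_0$ or $\delta$. Choose $\delta$ so that $C\delta\le2^{-k-1}$. Iterate along radii with $r_{i+1}-r_i=c2^{-i}$, stopping when $2^{-i}$ is comparable to $t$. Since $M_k$ is bounded, the claim follows.

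In particular $\|\Delta_h^{k}\psi\|_{1/2}\le C|h|^{k}$ for $k=k_0$. The function $\Delta_h^k\psi$ is uniformly Lipschitz and $\omega\ge cy^a$. Hence $|\Delta_h^k\psi|\le C|h|^{2k/(n+4)}$ near the origin. The same bound holds in every tangential direction. By the characterization of H\"older spaces through finite differences, $\psi(\cdot,0,0)$ is $C^\beta$ near the origin for all $\beta<2k_0/(n+4)$. Since the point and $k_0$ are arbitrary, $\varphi\in C^\infty$.
\end{proof}

\section{Structure of the nodal set}\label{s9}
Let $u$ be stationary. By Lemmas \ref{cpt} and \ref{taylor}(2), blow-ups exist at each point of $\Gamma(u)$. They are $\gamma$-homogeneous. By \eqref{dens}, $W(X_0,0^+)\le0$, with equality exactly on $\mathcal D(u)$. At points of $B_1'\setminus\Gamma(u)$, \eqref{H} shows that $W(X_0,0^+)=-\infty$.

We first treat the degenerate points for $q=1$.

\begin{proposition}\label{q1}
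Let $q=1$ and $0\in\mathcal D(u)$. Then one of the two phases has density zero at the origin.
\end{proposition}
\begin{proof}
Every blow-up has zero trace, so it equals $g^o=-gy^{2s}/(2s)$ for a constant $g\in[-\lambda_-,\lambda_+]$. The set of blow-ups is connected. If only the endpoints occur, then $f(u_r)$ converges weakly to $\lambda_+$ or to $-\lambda_-$, and the claim follows.

So suppose that some interior value $g$ occurs. We show that the trace then vanishes near the origin. As in \cite{AG}, replace $u$ by $u-g^o$ and $\lambda_\pm$ by $\lambda_\pm\mp g>0$. The new function has the same trace, and it is stationary by \eqref{sub}. One of its blow-ups is zero, so the origin is degenerate and $H(0^+)=0$. We may assume $u\not\equiv0$ and apply Lemma \ref{freq}.

\emph{Step 1: $m\ge1$.} Let $b(r)=\int_{S_1^+}y^au_r\,y^{2s}$. Green's formula gives $rb'=-2s\int_{B_1'}u_r$. By \eqref{H}, $|b'|\le CG/r\le CH'$. Hence $|b|\le CH=o(\sqrt H)$. So the limits of $u_r/\sqrt{H(r)}$ are orthogonal to $y^{2s}$, and $m\ge1$. Consequently $\int_{B_r'}|u|\le Cr^{n+2s+2}$.

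\emph{Step 2: iteration.} Put $\tau=n+2s+1$, $r_i=1+2^{-i}$ and
$$Z_i=\sup_{0<r\le r_i}r^{-\tau}\int_{B_r'}|u| .$$
After rescaling we may assume that $|u|\le\eps$ in $B_4^+$ and $Z_0\le\eps$, with $\eps$ as small as we like. The functions $u_R$, $R\le2$, are uniformly H\"older continuous on $B_1'$. By interpolation, $\sup_{B_R'}|u|\le CR^{2s}Z_i^\theta$ for $R\le r_i$ and some $\theta>0$.

Fix $i$ and let $h=2^{-i-4}$. Let $\eta$ be a radial nonincreasing cutoff, equal to $1$ on $B_1$ and supported in $B_{1+h}$, with $|\nabla^j\eta|\le Ch^{-j}$. For $r\le r_{i+1}$ put $\eta_r=\eta(\cdot/r)$ and $R=(1+2h)r<r_i$.

We compare $g_R$ with $g_3$ through \eqref{tail}. Let $x$ lie in the support of $\eta_r$. If $R<|\xi|<r_i$, then $|x-\xi|\ge h|\xi|/2$. If $r_{l+1}<|\xi|<r_l$ with $l<i$, then $|x-\xi|\ge c2^{-l}$. Since $\tau>n+2s$, we find
$$|g_R|+r|\nabla g_R|\le\sigma_i:=C\eps+\sum_{l\le i}C^{l+1}Z_l .$$
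Let $J(r)=\int F(u)\eta_r$. For $q=1$ we have $e=p=F(u)-g_Ru$ in Lemma \ref{poh}, and $F(u)\ge c|u|$. The lemma gives
$$(1-C\sigma_i)\,rJ'\le(n+2s+C\sigma_i)J+C^{i+1}Z_i^{1+\theta}r^\tau .$$
If $\sigma_i$ is below a fixed threshold, then $rJ'\le(\tau-\frac12)J+C^{i+1}Z_i^{1+\theta}r^\tau$. As $J=O(r^\tau)$, integration from $0$ yields
$$Z_{i+1}\le C^{i+1}Z_i^{1+\theta}.$$
Choose $L$ large and then $\eps$ small. By induction, $Z_i\le\eps L^{-i}$ and $\sigma_i\le C\eps$ for all $i$. Thus the trace vanishes on $B_1'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
The statement on $\mathcal R(u)$ follows from Theorem \ref{flat}. By \eqref{W}, the density $W(X,0^+)$ is upper semicontinuous, jointly in the point and in the solution. Hence $\mathcal D(u)$ is closed.

Let $u_0$ be a blow-up and $X_1\in\R^n\times\{0\}$. Its density at $X_1$ is at most $\lim_{r\to\infty}W(X_1,r)$, which is its density at the origin. If equality holds, $u_0$ is also homogeneous about $X_1$, and so it is invariant in the direction $X_1$. These are the hypotheses of Almgren's stratification theorem \cite{Wh}, which we apply to the exponential of the density. It says that, outside a set of dimension at most $n-2$ (empty if $n=1$), some blow-up depends only on $y$ and on one variable $x\cdot\nu$. By Lemma \ref{oneD}, such points lie in $\mathcal R\cup\mathcal C\cup\mathcal D$. This bounds the dimension of $\Sigma(u)$.

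At a point of $\mathcal C(u)$ the corresponding blow-up is a rotation of $U^\pm$. Indeed, its conormal derivative is one-dimensional and determines it, by (B). So $\mathcal C(u)=\emptyset$ if $q=1$. With Proposition \ref{q1}, this proves (1) apart from the measure bound.

Let $q>1$. The Morse index is lower semicontinuous under locally uniform convergence. To see this, note that a finite-dimensional negative subspace remains negative when $f'$ is replaced by the continuous function $\min(f',M)$, for $M$ large. Solutions with zero trace have infinite index, and so do $U^\pm$ by Lemma \ref{hardy}. So a stationary solution of finite index has no points of $\mathcal C\cup\mathcal D$.

It remains to bound the measure, which we do by the covering argument of \cite{HHL}. Let $X_0\in\Gamma(u)\setminus\mathcal D(u)$. For small $r_0$, let $\mathcal F$ be the closure of
$$\{u_{X,r}:\ X\in\Gamma(u)\cap B'_{r_0}(X_0),\ 0<r\le r_0\}$$
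under locally uniform convergence in $B_4^+$. It is compact by Lemmas \ref{cpt} and \ref{taylor}(2).

No $v\in\mathcal F$ has points of $\mathcal C\cup\mathcal D$ in $B_2'$. In case (2) this follows from the bound on the index. In case (1), continuity in $X$ and monotonicity in $r$ give $W(X,r)\le-c<0$ for all $X\in B'_{4r_0}(X_0)$ and $r\le r_0$, and this inequality passes to the limit.

Thus $\Sigma(v)\cap\overline{B_1'}$ is compact and $\mathcal H^{n-1}$-null. Cover it by finitely many open balls of radii $\rho_i\le1/8$ with $\sum(2\rho_i)^{n-1}\le1/2$; none is needed if $n=1$. By Theorem \ref{flat}, for all solutions $\tilde v$ close to $v$, the part of $\Gamma(\tilde v)\cap\overline{B_1'}$ outside these balls has measure at most $C(v)$. By compactness of $\mathcal F$, a single constant $C$ works for all its elements.

Start from $\overline{B'_{r_0/2}}(X_0)$. Recenter each exceptional ball at a nodal point of the parent ball, double its radius, and repeat. All centers remain in $B'_{r_0}(X_0)$. The $j$-th generation contributes at most $C2^{-j}r_0^{n-1}$, and the set of points lying in balls of every generation is $\mathcal H^{n-1}$-null. Hence $\mathcal H^{n-1}(\Gamma(u)\cap B'_{r_0/2}(X_0))<\infty$.
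\end{proof}

\end{document}
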